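\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\ndelta{\delta\hspace{-0.50em}\slash\hspace{-0.05em}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Uniqueness of the Newman-Penrose charges\\[1mm] and gluing along null infinity}

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

\noindent
We show that the ten Newman-Penrose charges generate all the conserved quantities that can be built from finitely many terms of the $1/r$-expansion of an asymptotically-flat vacuum metric. First, a local charge that is invariant under even one supertranslation, with nowhere dense zero set, is a linear combination of them, up to a constant. Hence $r^{-3}$ is the only order at which a non-trivial subleading BMS or dual BMS charge can be free of fake news, however the integrable part is chosen. Second, we solve a gluing problem along null infinity. Take two sets of Bondi data of any finite order and any size, in a frame where their spatial momenta add to zero. If their Newman-Penrose charges agree, and the supermomentum aspect of the second is everywhere smaller, then some smooth news evolves the first exactly into the second. It follows that every conserved quantity, even a non-local, discontinuous or explicitly time-dependent one, is a function of the Newman-Penrose charges.

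\section{Introduction}

The gravitational field near null infinity carries two different kinds of charge. Those associated with the BMS group \cite{bondi,sachs} change when radiation escapes. The Newman-Penrose (NP) charges \cite{NP} do not. Linearised gravity has infinitely many NP charges, but only ten are known to be conserved in the full theory.

Godazgar, Godazgar and Pope \cite{GGP1} related the two kinds by expanding the Barnich-Brandt charge \cite{BB} of a supertranslation $s$ as far as order $r^{-3}$. Each order has an integrable part and, in general, a non-integrable part, which at subleading orders they called fake news. They found that at order $r^{-3}$ the fake news vanishes for $\ell=2$ parameters, leaving five of the NP charges, and they left open why the non-linear theory has just ten. The other five were obtained from dual charges in Ref.~\cite{GGP2}. Macaulay \cite{Mac} continued both expansions to all orders, recovered the linear tower, and showed that its higher members are not conserved non-linearly. See also Ref.~\cite{Geiller}.

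These results concern particular families of integrals over the sphere. The failure of one such integral to be conserved does not exclude a conserved quantity made by adding non-linear, non-local or time-dependent corrections to it, or one with no linear part. That no further conserved quantities exist is recorded in Ref.~\cite{Mac} as an expectation. The closest uniqueness theorem that we know of is due to Chru\'sciel, Jezierski and MacCallum \cite{CJM}. It classifies the monotonic functionals in a class of local functionals of the shear and the mass and angular momentum aspects, which does not reach the order of the NP charges.

Our aim in this paper is to settle the question at all orders. We consider vacuum solutions given as power series in $1/r$. The \emph{data of order $n$} on a cut $u=\text{const}$ of null infinity are the mass aspect $M$, the angular momentum aspect and the coefficients of the angular metric down to $r^{-n}$, starting with the shear $C_{IJ}$. We write $\mu=M-\frac14D_ID_JC^{IJ}$ for the supermomentum aspect. For every $n\geq4$ we prove the following.

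\begin{enumerate}
\item[(I)] Let $s$ be a smooth function on the sphere whose zeros form a nowhere dense set, for example any non-zero finite sum of spherical harmonics. A local charge that is invariant under the single supertranslation $s$ is a constant plus a linear combination of the NP charges.

\item[(II)] Let $X$ and $X'$ be smooth data of order $n$ with the same NP charges. Suppose that there is a smooth function $\bar\mu$, with no $\ell=1$ component, such that
\begin{equation}\label{hyp}
\mu'<\bar\mu<\mu
\end{equation}
everywhere. Then for every sufficiently large $T$ there is a smooth news tensor, compactly supported in $0<u<T$, that evolves $X$ at $u=0$ into $X'$ at $u=T$.

\item[(III)] Any function of $u$, the data of order $n$ and the $u$-derivatives of the shear that is constant along every solution is a function of the NP charges alone. No locality or continuity is assumed.
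\end{enumerate}

Statement (II) is close to optimal, since equality of the NP charges and $\mu'\leq\mu$ are both necessary. If $\mu'<\mu$ and the sum of the two Bondi 4-momenta is timelike, the condition on $\bar\mu$ is only a choice of Lorentz frame. Indeed, a boost applied to both sets of data preserves the inequality and acts linearly on the NP charges, and in the rest frame of the sum one may take $\bar\mu=\frac12(\mu+\mu')$.

Several of our ideas have precedents. Aretakis \cite{Aretakis} characterised conservation laws for the wave equation on null hypersurfaces as obstructions to gluing. Gluing for the Einstein equations along an outgoing cone was developed in Refs.~\cite{ACR,Sansom}, and Czimek and Rodnianski \cite{CR} used quadratic terms to overcome its ten linear obstructions at $C^2$ regularity. The coupling to the mass aspect on which we rely was computed in Ref.~\cite{Mac}, and related effects of a changing mass are known from late-time tails \cite{BR,LO}. Varying the news freely to constrain a functional is the method of Ref.~\cite{CJM}. Commutators of vector fields and regular zeros of quadratic maps are standard tools of control theory \cite{AS}.

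Section \ref{sec:AF} collects the properties of the field equations that we need. In section \ref{sec:BMS} we prove (I) and apply it to the subleading BMS charges. Statements (II) and (III) are proved, independently of (I), in section \ref{sec:glue}. Section \ref{sec:dis} discusses the results, and three supporting arguments are given in the appendices.

\section{Asymptotically-flat metrics}\label{sec:AF}

In Bondi coordinates the metric is
\begin{equation}
ds^2=-Fe^{2\beta}du^2-2e^{2\beta}du\,dr+r^2h_{IJ}(dx^I-C^Idu)(dx^J-C^Jdu),
\end{equation}
with $\beta=O(r^{-2})$ and
\begin{equation}
F=1-\frac{2M}{r}+O(r^{-2}),\qquad C^I=-\frac{D_JC^{IJ}}{2r^2}+\frac{C_1^I}{r^3}+O(r^{-4}).
\end{equation}
Here $D_I$ is the derivative of the unit sphere metric $\omega_{IJ}$, which is used to move indices, and $\Box=D^ID_I$. Following Ref.~\cite{GN}, we solve the gauge condition $\det h=\det\omega$ by
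\begin{equation}
h_{IJ}=\sqrt{1+\tfrac12|H|^2}\;\omega_{IJ}+H_{IJ},\qquad H=\sum_{w\geq1}\frac{H_w}{r^w},\qquad H_1=C,\quad H_2=0,
\end{equation}
where the $H_w$ are symmetric and trace-free and $|H|^2=H_{IJ}H^{IJ}$. The condition $H_2=0$ is the usual peeling assumption. In the notation of Ref.~\cite{GGP1}, $F_0=-2M$, $D_{IJ}=H_{3\,IJ}$ and $E_{\langle IJ\rangle}=H_{4\,IJ}$, where angle brackets denote the symmetric trace-free part. The news is $N_{IJ}=\partial_uC_{IJ}$.

By a \emph{solution} we mean a series of this form, with smooth coefficients, that satisfies the vacuum equations order by order. The data of order $n$ are
\begin{equation}
X=(M,\,C_{IJ},\,C_1^I,\,H_3,\ldots,H_n).
\end{equation}
We give $M$ weight 1, $C_1^I$ weight 2, $H_w$ weight $w$ and $N$ weight 0. Multiplying $u$ by a constant $\epsilon>0$ and each field of weight $w$ by $\epsilon^w$ maps solutions to solutions.

Symmetric trace-free tensors of rank $j$ decompose into harmonics with $\ell\geq j$, of two parities for $j\geq1$. The NP charges are the ten real $\ell=2$ components of $H_4$ \cite{GGP1,GGP2}.

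\subsection{Einstein equations}

The data on one cut and the news at all times may be chosen freely. The mass and angular momentum aspects obey \cite{GGP1}
\begin{align}
\partial_uM&=\tfrac14D_ID_JN^{IJ}-\tfrac18|N|^2,\qquad\text{i.e.}\qquad\partial_u\mu=-\tfrac18|N|^2,\label{uM}\\
\partial_uC_1^I&=-\tfrac23D^IM+\tfrac16\big[(\Box-1)D_JC^{IJ}-D^ID_JD_KC^{JK}\big]+b^I(N,C),\label{uC1}
\end{align}
where
\begin{equation}
b^I(N,C)=\tfrac18C_{JK}D^IN^{JK}+\tfrac58N_{JK}D^IC^{JK}-\tfrac23N_{JK}D^JC^{KI}.
\end{equation}
A symmetric trace-free $\Sigma$ satisfies $\Sigma_{JK}\Sigma^{KI}=\frac12|\Sigma|^2\delta^I_J$. For any function $f$ we therefore have
\begin{equation}\label{bid}
b^I(f\Sigma,\Sigma)-b^I(\Sigma,f\Sigma)=\big(\tfrac18-\tfrac58+\tfrac13\big)|\Sigma|^2D^If=-\tfrac16|\Sigma|^2D^If.
\end{equation}

For $w\geq3$ the evolution equations are rotationally covariant and take the form
\begin{equation}\label{uH}
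\partial_uH_w=A_w+B_w(N).
\end{equation}
We need only the following properties, which are derived in appendix \ref{app:EE}.
\begin{enumerate}
\item[(a)] $A_w$ is a polynomial of weight $w-1$ in the data and their angular derivatives. Each term has at most two derivatives, if $C_1$ is counted as one derivative and $M$ as two.
\item[(b)] $B_w(N)$ is linear in $N$, is a polynomial of weight $w-1$ in the $H_j$, and contains no derivatives.
\item[(c)] The terms containing $M$ are $MK_w$, where $K_w$ is a polynomial in the undifferentiated $H_j$ and
\begin{equation}\label{kw}
K_w=k_wH_{w-2}+\text{non-linear terms},\qquad k_w=\frac{(w-2)^2}{w-1}.
\end{equation}
\item[(d)] The linear part of $A_3$ is $-\frac12D_{\langle I}C_{1J\rangle}$. For $w\geq4$, the linear part of $A_w$ on harmonics of degree $\ell$ is $\lambda_wH_{w-1}$, where
\begin{equation}\label{lam}
\lambda_w=\frac{w-2}{2w(w-3)}\big[\ell(\ell+1)-(w-1)(w-2)\big].
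\end{equation}
\end{enumerate}
The system is triangular. Thus it closes on the data of order $n$, and it is solved for all $u$ by successive integrations.

We also use the complete equation for $H_4$, which is the trace-free part of the equation for $\partial_uE_{IJ}$ in Ref.~\cite{GGP1}:
\begin{equation}\label{uH4}
\partial_uH_{4\,IJ}=D^K\Big(\tfrac12C_{1\langle I}C_{JK\rangle}-\tfrac12D_{\langle I}H_{3\,JK\rangle}+\tfrac5{32}|C|^2D_{\langle I}C_{JK\rangle}-\tfrac18C_{\langle IJ}D_{K\rangle}|C|^2\Big).
\end{equation}
In particular $B_4=K_4=0$. The tensor in brackets has only $\ell\geq3$ components, so the NP charges are conserved.

\subsection{BMS group}

A supertranslation with parameter $s(x^I)$ is generated by
\begin{equation}
\xi=s\,\partial_u+\xi^I\partial_I-\frac r2\big(D_I\xi^I-C^ID_Is\big)\partial_r,\qquad\xi^I=-\int_r^\infty d\tilde r\,\frac{e^{2\beta}}{\tilde r^2}h^{IJ}D_Js.
\end{equation}
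Inserting \eqref{uM} and \eqref{uC1} in the variations listed in Ref.~\cite{GGP1} gives
\begin{gather}
\delta_sM=\tfrac14D_ID_J(sN^{IJ})-\tfrac18s|N|^2,\qquad\delta_sC_{IJ}=sN_{IJ}-2D_{\langle I}D_{J\rangle}s,\notag\\
\delta_sC_1^I=b^I(sN,C)+\text{terms without }N.\label{var}
\end{gather}
In $\mathcal L_\xi g_{IJ}$, every term other than $s\,\partial_ug_{IJ}$ is built from $s$, $h_{IJ}$, $\beta$ and $C^I$, without $u$-derivatives. These do not involve $M$ or $N$ (see appendix \ref{app:EE}), and so
\begin{equation}\label{varH}
\delta_sH_w=s\,\partial_uH_w+\text{terms of weight $w-1$ without $M$ or $N$}.
\end{equation}
Finally, the expression for $\delta E_{IJ}$ in Ref.~\cite{GGP1} gives
\begin{equation}\label{varH4}
\delta_sH_{4\,IJ}\big|_{C_1\text{ terms}}=\tfrac12D^K\big(s\,C_{1\langle I}C_{JK\rangle}\big).
\end{equation}

\section{BMS charges at all subleading orders}\label{sec:BMS}

A \emph{local charge} is an integral $\cQ=\int d\Omega\;\mathcal I$, where $\mathcal I$ is a polynomial in the data of some finite order, in $N,\partial_uN,\ldots$, and in the angular derivatives of all these. The coefficients are arbitrary smooth tensors on the sphere, and may depend on $s$. The functional derivatives of $\cQ$ are then smooth local expressions.

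Fix $s$ with nowhere dense zero set, and suppose that $\delta_s\cQ=0$ for all solutions. We shall use repeatedly that a smooth tensor whose product with $s$ vanishes is zero.

\subsection{Terms involving the news, $M$ and $C_1^I$}

Suppose that $\cQ$ involves no $u$-derivative of $N$ beyond $\partial_u^jN$, with $j\geq0$. Since $\delta_s\partial_u^jN=s\,\partial_u^{j+1}N$, the arbitrary tensor $\partial_u^{j+1}N$ enters $\delta_s\cQ$ only through its contraction with $s\,\delta\cQ/\delta(\partial_u^jN)$. This functional derivative must vanish. Descending in $j$, we find that $\cQ$ depends only on $X$.

By \eqref{var} and \eqref{varH}, the variation of $X$ is a sum of three vector fields on the space of data,
\begin{equation}\label{split}
\delta_sX=\mathsf A+\mathsf B_{sN}-\tfrac18\mathsf M_{s|N|^2}.
\end{equation}
Here $\mathsf A$ is independent of $N$, and $\mathsf M_\rho$ shifts $M$ by the function $\rho$. The components of $\mathsf B_N$ along $M$, $C$, $C_1$ and $H_w$ are $\frac14D_ID_JN^{IJ}$, $N$, $b(N,C)$ and $B_w(N)$.

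The three terms in \eqref{split} have different degrees in $N$, so each annihilates $\cQ$. As $N$ may be concentrated near any point, $\delta\cQ/\delta M=0$. The action of $\mathsf B_N$ on $\cQ$ is the integral of $N$ against a smooth tensor, and $s$ times this tensor vanishes. Hence $\mathsf B_N$ annihilates $\cQ$ for every $N$.

If two vector fields annihilate $\cQ$, so does their commutator $[\mathsf X,\mathsf Y]=d\mathsf Y\cdot\mathsf X-d\mathsf X\cdot\mathsf Y$. Consider $[\mathsf B_N,\mathsf B_{fN}]$. Its $M$ and $C$ components vanish because those of $\mathsf B_N$ do not depend on the data. Its $H_w$ components vanish because, by property (b), $B_w(fN)=fB_w(N)$ and $B_w$ contains no derivatives. By \eqref{bid}, what remains is the shift of $C_1^I$ by $-\frac16|N|^2D^If$. Since $N$ and $f$ are arbitrary, $\delta\cQ/\delta C_1^I=0$.

\subsection{Terms involving $H_w$}

We now know that $\cQ$ depends only on $H_1,H_3,\ldots,H_n$, and we keep only these components of the vector fields. The identity $d\cQ\cdot\mathsf A=0$ is polynomial in $M$ and $C_1$, which are arbitrary. Its part linear in $M$ shows that the field $\mathsf W_\rho$, with components $\rho K_w$ for $w\geq3$, annihilates $\cQ$ for $\rho=sM$, and hence for all $\rho$. Its part linear in $C_1=v$ gives another field $\mathsf V_v$ that annihilates $\cQ$.

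Let us say that a vector field has \emph{level} $j$ if its $H_w$ component has weight $w-j$ for every $w$. The components with $w<j$ then vanish, while the $H_j$ component is a fixed tensor on the sphere, which we call the \emph{leading term}. Levels add under commutation. The fields $\mathsf B_N$, $\mathsf W_\rho$ and $\mathsf V_v$ have levels 1, 2 and 3.

The field $\mathsf W_\rho$ vanishes at $H=0$, and its linear part is given by \eqref{kw}. Evaluating a commutator at $H=0$, we obtain the following rule:
\begin{equation}\label{rule}
\mathsf X\text{ has level $j$ and leading term }\Sigma\quad\Longrightarrow\quad[\mathsf X,\mathsf W_\rho]\text{ has leading term }k_{j+2}\,\rho\,\Sigma.
\end{equation}
Starting from $\mathsf B_N$, whose leading term is $N$, we see that every tensor occurs as a leading term at every odd level.

For the even levels we start from $[\mathsf B_N,\mathsf V_v]$, which has level 4. By \eqref{varH4} and $B_4=0$, its leading term is
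\begin{equation}\label{lead4}
\tfrac12D^K\big(s\,v_{\langle I}N_{JK\rangle}\big).
\end{equation}
At a chosen point we may take $v_I=0$ and $D_Kv_I=\omega_{KI}$, and then \eqref{lead4} equals $\frac12sN_{IJ}$ there. By \eqref{rule}, the product of \eqref{lead4} with an arbitrary function is a leading term at every even level $j\geq6$.

Write $\Lambda_w=\delta\cQ/\delta H_w$. A field of level $n$ has only an $H_n$ component, so $\Lambda_n$ is orthogonal to all the leading terms that we have found at level $n$. If $n\geq5$, this gives $\Lambda_n=0$ wherever $s\neq0$, and hence everywhere. By descent we may assume that $n=4$.

Orthogonality to \eqref{lead4} now gives $D_{\langle I}\Lambda_{4\,JK\rangle}=0$, so $\Lambda_4$ is an $\ell=2$ harmonic. Since $B_4=K_4=0$, neither $[\mathsf B_N,\mathsf W_1]$ nor $\mathsf B_N$ has an $H_4$ component. The first of these gives $\Lambda_3=0$, and the second then gives $\Lambda_1=0$.

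It remains to see that $\Lambda_4$ does not depend on the data. It is a local expression, and being an $\ell=2$ harmonic it is determined by its values on any open set. It is therefore unaffected by a change of the data that vanishes on an open set. Every change is a sum of two such changes, so
\begin{equation}\label{resI}
\cQ=\text{constant}+\int d\Omega\;\Lambda_4^{IJ}H_{4\,IJ},
\end{equation}
with $\Lambda_4$ a fixed $\ell=2$ harmonic. This proves (I). Conversely, \eqref{resI} is invariant under all supertranslations, as shown in appendix A of Ref.~\cite{GGP1}.

\subsection{Fake news at $O(r^{-p})$}

Take the coefficient of $r^{-p}$ in the Barnich-Brandt variation, in its dual, or in a linear combination of the two, and split it as
\begin{equation}
\ndelta\cQ_p=\delta\cQ_p^{(int)}+\mathcal N_p,
\end{equation}
where $\cQ_p^{(int)}$ is any local charge. The criterion used in Refs.~\cite{GGP1,GGP2} is that $\mathcal N_p$ should vanish when $\delta$ is the supertranslation $\delta_s$ that labels the charge. For this variation the left-hand side is zero on-shell, by appendix D of Ref.~\cite{GGP1} and appendix A of Ref.~\cite{GGP2}. The criterion is therefore equivalent to $\delta_s\cQ_p^{(int)}=0$.

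In summary, for every $p$, every $s$ with nowhere dense zero set and every local splitting, the fake news vanishes if and only if the integrable part is of the form \eqref{resI}. The variation $\ndelta\cQ_p$ has weight $p+1$, whereas the NP charges have weight 4. If the splitting respects weights, a non-trivial charge without fake news can therefore occur only at $p=3$.

\section{Relating cuts with the same NP charges}\label{sec:glue}

We turn to (II). The idea is that over a long time any data are effectively small, so that the problem can be solved in powers of $1/T$. The linearised equations leave finitely many components uncontrolled. We control these at second order, and then pass to an exact solution.

\subsection{The linearised equations}

Use $\mu$ in place of $M$, and put $Z=(Z_2,\ldots,Z_n)=(C_1,H_3,\ldots,H_n)$. Equations \eqref{uC1} and \eqref{uH} become
\begin{equation}\label{uZ}
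\partial_uZ=LZ+L_CC+L_\mu\mu+\cR(X,N),
\end{equation}
where $\cR$ is at least quadratic. The operator $L$ is given by property (d). It raises the weight by one and is nilpotent. The operators $L_C$ and $L_\mu$ have only a $Z_2$ component, with $L_\mu\mu=-\frac23D^I\mu$. On a harmonic of degree $\ell$, equation \eqref{uC1} gives $L_CC=\pm\frac16\ell(\ell+1)D_JC^{IJ}$, the sign depending on the parity.

For each harmonic with $\ell\geq2$, the linearised equations thus form a chain
\begin{equation}
C\to Z_2\to Z_3\to\cdots\to Z_n.
\end{equation}
By \eqref{lam}, the only link that vanishes is $Z_{\ell+1}\to Z_{\ell+2}$. Let $\Pi$ be the projection onto the $\ell=1$ part of $Z_2$ and the $\ell\leq w-2$ parts of the $Z_w$ with $w\geq4$. Write $Z^-=\Pi Z$ and $Z^+=Z-Z^-$. Then $\Pi$ commutes with $L$ and $\Pi L_C=0$. Moreover, $\Pi L_\mu\mu=0$ if $\mu$ has no $\ell=1$ component.

Let $\cF$ be the space of all $Z^-$ with zero NP charges. It is finite-dimensional and has no $\ell=0$ part. Its $\ell=1$ part lies in $Z_2$, and its $\ell\geq2$ part lies in $Z_5,\ldots,Z_n$.

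Let $W^k$ denote the $L^2$ Sobolev space of order $k$ on the sphere, and for $k\geq2n$ define
\begin{equation}
\cZ_k=\{Z:\ Z_2\in W^{k-3},\ \ Z_w\in W^{k-2w+2}\text{ for }w\geq3\}.
\end{equation}
The operator $L^{w-2}L_C$ maps the shears with $\ell\geq\max(2,w-1)$ bijectively onto the $Z_w^+$. Its multipliers are of size $\ell^3$ for $w=2$ and $\ell^{2w-2}$ otherwise. Choose $\varphi_2,\ldots,\varphi_n\in C_c^\infty(0,1)$ dual to the polynomials $(1-t)^{w-2}/(w-2)!$, and set
\begin{equation}
\Gamma a=\sum_{w=2}^n\varphi_w(t)\,(L^{w-2}L_C)^{-1}a_w,\qquad a\in\cZ_k^+.
\end{equation}
Then $\Gamma$ is a bounded map to shears with values in $W^k$, and
\begin{equation}\label{rightinv}
\int_0^1dt\;e^{(1-t)L}L_C\,\Gamma a=a.
\end{equation}

\subsection{Choice of the news}

Multiply the fields of weight $w$ in $X$ and $X'$ by $\epsilon^w$. We shall join the rescaled data in a time $2+3\epsilon^3$, for all small $\epsilon>0$. This joins the original data in the time $T=2/\epsilon+3\epsilon^2$, which takes all large values.

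Choose smooth symmetric trace-free tensors $\Sigma_j$ with $\sum_j|\Sigma_j|^2=1$. Suitably normalised $\ell=2$ harmonics will do. Choose also orthonormal functions $\chi_j$, each the $n$th derivative of a function in $C_c^\infty(0,1)$. A \emph{burst} of strength $\rho(x^I)>0$, starting at $u_0$, is the news
\begin{equation}
N=\epsilon^{-1}\sqrt{8\rho}\;\sum_j\chi_j(\sigma)\Sigma_j,\qquad u=u_0+\epsilon^3\sigma,\quad0\leq\sigma\leq1.
\end{equation}
It lowers $\mu$ by exactly $\epsilon\rho$ and returns the shear to its initial value. Written in terms of $\sigma$, the evolution equations are polynomial in $\epsilon$ and $\sqrt\rho$. Every term of \eqref{uZ} contains a factor of the data and is at most linear in $N$. Hence, if the data are $O(\epsilon)$, a burst changes $Z$ by $O(\epsilon^3)$.

We use three bursts, separated by two intervals of unit length. These intervals are parameterised by $t\in[-1,1]$, with the clock stopped during the bursts, which take place at $t=-1,0,1$. A dot denotes $\partial_t$. Between the bursts the shear is $\epsilon\,c(t)$, where $c(-1)=C$, $c(1)=C'$, and $\dot c$ vanishes near $t=-1,0,1$. The strengths are
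\begin{equation}\label{rhos}
\rho_1=\mu-\bar\mu,\qquad\rho_2=\kappa,\qquad\rho_3=\bar\mu-\kappa-\mu'-\frac\epsilon8\int_{-1}^1dt\,|\dot c|^2,
\end{equation}
where $\kappa$ is a constant with $0<\kappa<\min(\bar\mu-\mu')$. By \eqref{hyp}, they are positive for small $\epsilon$.

The final shear and supermomentum aspect are then exactly as required. Let $\Delta$ be the final value of $Z$ minus its required value. The NP charges are conserved and agree for $X$ and $X'$, so $\Delta^-\in\cF$ for every $\epsilon$ and $c$. We must solve $\Delta=0$.

\subsection{Matching at $O(\epsilon)$}

The initial and required values of $Z$ are $O(\epsilon^2)$. Between the bursts, the coefficient of $\epsilon$ in $(\mu,C,Z)$ is
\begin{equation}
X^{(1)}=\big(\bar\mu-\kappa\,\theta(t),\;c,\;y\big),\qquad\dot y=Ly+L_Cc+L_\mu\bar\mu,\quad y(-1)=0,
\end{equation}
where $\theta$ is the step function. Since $\bar\mu$ has no $\ell=1$ component, $\Pi y=0$. Therefore
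\begin{equation}\label{orders}
\Delta^+=\epsilon\,y(1)+O(\epsilon^2),\qquad\Delta^-=O(\epsilon^2).
\end{equation}
Take any smooth admissible $c$ and subtract $\Gamma y(1)$ from it. By \eqref{rightinv}, this produces a smooth $c_*$, independent of $\kappa$, for which $y(1)=0$.

There is much freedom left. Let $\alpha(t,x^I)$ be a smooth symmetric trace-free tensor that vanishes near $t=\pm1$ and is independent of $t$ near $t=0$. Define $\gamma$ by its components of degree $\ell$,
\begin{equation}
\gamma_\ell=\partial_t^{\,j}\alpha_\ell,\qquad j=\min(\ell,n-1).
\end{equation}
We call $\gamma$ a \emph{loop} with potential $\alpha$. Adding it to $c$ changes $y$ by $y[\gamma]$, whose only non-zero components are
\begin{equation}\label{yloop}
y_{w,\ell}[\gamma]=L^{w-2}L_C\;\partial_t^{\,j-w+1}\alpha_\ell,\qquad2\leq w\leq j+1.
\end{equation}
Thus $y[\gamma]$ is local in time in $\alpha$, and $c=c_*+\gamma$ still gives $y(1)=0$.

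\subsection{Matching at $O(\epsilon^2)$}

Let $\cR_2$ be the quadratic part of $\cR$. The coefficient of $\epsilon^2$ in $\mu$ is $-\frac18\int_{-1}^t|\dot c|^2$. Integrating \eqref{uZ}, and using the fact that $L$ annihilates the $\ell=1$ part of $Z_2$, we find that the coefficient of $\epsilon^2$ in $\Delta^-$ is
\begin{equation}\label{Phi}
\Phi=\Pi(Z_2-Z_2')+\int_{-1}^1dt\,\Big[e^{(1-t)L}\,\Pi\cR_2(X^{(1)},\dot c)-\tfrac18(1-t)\,\Pi L_\mu|\dot c|^2\Big].
\end{equation}
For $c=c_*+\gamma$ this is a quadratic polynomial in the loop, with values in $\cF$:
\begin{equation}\label{Phi2}
\Phi(\gamma)=\Phi(0)+(p_0+\kappa\,p_1)\gamma+q(\gamma).
\end{equation}
The linear maps $p_0$ and $p_1$ and the quadratic map $q$ are independent of $\kappa$. The map $q$ is the integral in \eqref{Phi}, evaluated on $X^{(1)}=(0,\gamma,y[\gamma])$ and $\dot c=\dot\gamma$. It commutes with rotations. Let $\cF'\subset\cF$ be the span of its values, which is a rotationally invariant subspace.

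For a linear form $\eta$ on $\cF$, we first note that
\begin{equation}\label{loc}
\parbox{0.82\textwidth}{if $\eta q$ vanishes for all potentials supported in some open interval $U$, then it vanishes for all compactly supported potentials.}
\end{equation}
Here the integral defining $q$ is extended to the whole real line. To see this, observe that the integrand is local in $t$ and that its coefficients are polynomials in $t$. For a potential supported in an interval shorter than $U$, the value of $\eta q$ on its translates is a polynomial in the translation parameter. This polynomial vanishes on an open set, and hence identically. A general potential is a finite sum of pieces so short that any two overlapping pieces lie in an interval shorter than $U$. Statement \eqref{loc} follows by polarisation.

\paragraph{The components with $\ell=1$.}
We claim that these all lie in $\cF'$. If not, rotational invariance gives a non-zero $\ell=1$ vector field $\zeta^I$ such that
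\begin{equation}
\int dt\int d\Omega\;\zeta_I\Big[b^I(\dot\gamma,\gamma)+\tfrac1{12}(1-t)D^I|\dot\gamma|^2\Big]=0
\end{equation}
for all loops and, by \eqref{loc}, for all their translates. Take $\gamma=(a_1(t)+a_2(t)f)\Sigma$, where $a_1$ and $a_2$ are $(n-1)$th derivatives of functions in $C_c^\infty(0,1)$, and $f$ and $\Sigma$ are arbitrary. Translating in $t$ shows that $D_I\zeta^I$ is orthogonal to $\int dt\,|\dot\gamma|^2$. Since $\Sigma$ may be concentrated near any point, $D_I\zeta^I=0$, and the second term drops out. By \eqref{bid}, the first term is
\begin{equation}
-\tfrac16\int dt\;a_1\dot a_2\int d\Omega\;|\Sigma|^2\,\zeta^ID_If.
\end{equation}
This is non-zero for $a_1=\dot a_2$ and suitable $f$ and $\Sigma$, which is a contradiction.

\paragraph{The components with $\ell\geq2$.}
We claim that $p_1$ maps the loops onto this part of $\cF$. The constant $\kappa$ enters $\cR_2$ only through the term $k_wMH_{w-2}$, so different harmonics decouple. Fix one, with $2\leq\ell\leq n-2$, and let $a(t)$ be the amplitude of $H_{\ell+1}$ in $y[\gamma]$. By \eqref{yloop}, $a$ is an arbitrary function in $C_c^\infty(-1,1)$ that is constant near $t=0$. The amplitude of $H_\ell$ is $\dot a/\lambda_{\ell+1}$ if $\ell\geq3$, and it is zero if $\ell=2$.

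From \eqref{Phi} we have $p_1\gamma=-z(1)$, where $z(0)=0$ and, for $t>0$,
\begin{equation}
\dot z_{\ell+2}=g\,\dot a,\qquad\dot z_{\ell+3}=\lambda_{\ell+3}z_{\ell+2}+k_{\ell+3}\,a,\qquad\dot z_w=\lambda_wz_{w-1}\quad(w\geq\ell+4).
\end{equation}
Only the equations with $w\leq n$ are kept. Equations \eqref{kw} and \eqref{lam} give
\begin{equation}
g=\frac{\ell(\ell-2)}{\ell-1},\qquad\lambda_{\ell+3}=-\frac{(\ell+1)^2}{\ell(\ell+3)},\qquad k_{\ell+3}=\frac{(\ell+1)^2}{\ell+2},
\end{equation}
where $g=k_{\ell+2}/\lambda_{\ell+1}$ for $\ell\geq3$. It follows that $z_{\ell+2}(1)=-g\,a(0)$. This can be given any value, except when $\ell=2$. That component is an NP charge and is not part of $\cF$.

Next, add to $a$ a function $\tilde a$ supported in $(0,1)$. This leaves $z_{\ell+2}(1)$ unchanged, and it adds to $\dot z_{\ell+3}$ the term
\begin{equation}
(g\lambda_{\ell+3}+k_{\ell+3})\,\tilde a=\frac{(\ell+1)^2(2\ell+1)}{(\ell-1)(\ell+2)(\ell+3)}\;\tilde a.
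\end{equation}
The coefficient never vanishes, and $\lambda_w\neq0$ for $w\geq\ell+4$. Hence $z_{\ell+3+i}(1)$ changes by a non-zero multiple of $\int_0^1(1-t)^i\,\tilde a\,dt$, for each $i\geq0$. These moments are independent, which proves the claim.

\bigskip
The two claims show that $p_1$ maps onto $\cF/\cF'$. So does $p_0+\kappa p_1$, for all but finitely many $\kappa$, because a suitable minor is a polynomial in $\kappa$ with non-zero leading coefficient. We fix such a $\kappa$ in the allowed range. Modulo $\cF'$ the map $\Phi$ is affine and onto, so there is a loop $\gamma_0$ with $\Phi(\gamma_0)\in\cF'$.

In appendix \ref{app:zero} we show that the remainder can be cancelled by the quadratic terms. More precisely, there is a loop $\hat\gamma$ such that
\begin{equation}\label{regzero}
\Phi(\hat\gamma)=0\qquad\text{and}\qquad d\Phi(\hat\gamma)\text{ maps onto }\cF.
\end{equation}

\subsection{Exact matching}

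Choose loops $\gamma_i$ that are mapped by $d\Phi(\hat\gamma)$ to a basis of $\cF$, and take
\begin{equation}\label{ansatz}
c=c_*+\hat\gamma+\Gamma a+\sum_ix_i\gamma_i,\qquad a\in\cZ_k^+,\quad x\in\mathbb R^{\dim\cF},
\end{equation}
with $k=2n$. Define
\begin{equation}
\Theta(\epsilon,a,x)=\big(\epsilon^{-1}\Delta^+,\;\epsilon^{-2}\Delta^-\big).
\end{equation}
Appendix \ref{app:smooth} shows that $\Delta$ is a smooth function of $(\epsilon,a,x)$ near the origin, with values in $\cZ_k$. By \eqref{orders}, $\Theta$ is then a smooth map into $\cZ_k^+\times\cF$, including at $\epsilon=0$.

At $\epsilon=0$ the first component of $\Theta$ is $a$, by \eqref{rightinv}. At $\epsilon=0$ and $a=0$ the second component is $\Phi(\hat\gamma+\sum_ix_i\gamma_i)$. Thus $\Theta$ vanishes at the origin, and its derivative there with respect to $(a,x)$ is block triangular and invertible. The implicit function theorem gives a solution of $\Delta=0$ for every small $\epsilon>0$. In appendix \ref{app:smooth} we also show that the resulting $a$ is smooth, and therefore so is the news. This proves (II).

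\subsection{Conserved quantities}

Let $\cQ(u;X,N,\partial_uN,\ldots)$ be constant along every solution. First consider cuts near which the news vanishes. Let $(u,X)$ and $(u',X')$ be two of these with the same NP charges. Form $X''$ from $X$ by replacing $\mu$ with a constant $m$, where $m-1$ exceeds both $\mu$ and $\mu'$. With $\bar\mu=m-1$, statement (II) applies to both pairs $(X'',X)$ and $(X'',X')$. For a sufficiently early time $u''$ there are then two solutions that start from $X''$ at $u''$, one reaching $X$ at $u$ and the other reaching $X'$ at $u'$. Hence
\begin{equation}
\cQ(u;X,0)=\cQ(u'';X'',0)=\cQ(u';X',0).
\end{equation}
A general cut is reduced to this case by evolving backwards, with a news that has the given derivatives at $u$ and vanishes near $u-1$. This changes neither $\cQ$ nor the NP charges.

In summary, $\cQ$ takes the same value on any two cuts with the same NP charges, which is (III). The proof uses only solutions to the past of the given cuts. It therefore applies equally if $\cQ$ is defined, and conserved, only for data with future-timelike Bondi 4-momentum.

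\section{Discussion}\label{sec:dis}

We have shown that the charges found at order $r^{-3}$ in Refs.~\cite{GGP1,GGP2} exhaust the conservation laws of the asymptotic expansion. The proofs also show where the number ten comes from. The linear term in $\partial_uH_w$ misses the harmonics with $\ell=w-2$, and this produces the linear tower. In the full theory, the term $k_wMH_{w-2}$ lets the mass aspect drive $H_w$ through the field two orders above it. The coefficient $k_w$ is never zero. The mechanism fails only for $w=4$, where it would need the field $H_2$ that peeling excludes. What remains is the $\ell=2$ part of $H_4$, with five components of each parity.

Like those of Ref.~\cite{GGP1}, our results are statements about the expansion at null infinity. We do not claim that the solutions in (II) extend to spacetimes with a regular interior, a requirement that could restrict the news. The order $n$ is arbitrary but finite, and both the news and the minimum time depend on it. We have not treated the borderline case in which $\mu'=\mu$ at some angles.

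It would be interesting to carry out the same analysis for Einstein-Maxwell theory and for polyhomogeneous expansions. In the latter case $H_2$ need not vanish, and the role of the NP charges should pass to their logarithmic counterparts.

\appendix

\section{Structure of the Einstein equations}\label{app:EE}

Let $\nabla$ and $R_h$ be the connection and scalar curvature of $h_{IJ}$. The vacuum hypersurface equations are, from equations (28)--(30) of Ref.~\cite{MW},
\begin{align}
\partial_r\beta&=\tfrac r{16}h^{IK}h^{JL}\partial_rh_{IJ}\,\partial_rh_{KL},\label{E1}\\
\partial_r\big(r^4e^{-2\beta}h_{IJ}\partial_rC^J\big)&=2r^4\partial_r\big(r^{-2}\nabla_I\beta\big)-r^2h^{JK}\nabla_J\partial_rh_{IK},\label{E2}\\
2e^{-2\beta}\partial_r(rF)&=R_h-2h^{IJ}\big(\nabla_I\nabla_J\beta+\nabla_I\beta\nabla_J\beta\big)+r^{-2}e^{-2\beta}\nabla_I\partial_r(r^4C^I)\notag\\
&\quad-\tfrac12r^4e^{-4\beta}h_{IJ}\partial_rC^I\partial_rC^J.\label{E3}
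\end{align}
They determine the coefficients of $\beta$, $C^I$ and $F$ as polynomials in the data, with $C_1^I$ and $M$ as constants of integration. Count derivatives as in property (a). The coefficients of $\beta$ then have none, those of $C^I$ have at most one, and those of $F$ have at most two. The news does not appear, and $M$ appears only in the term $-2M/r$ of $F$.

Put $\Xi_{IJ}=r\,\partial_uh_{IJ}$, which satisfies $h^{IJ}\Xi_{IJ}=0$. Equation (32) of Ref.~\cite{MW} can then be written as
\begin{equation}\label{E4}
\partial_r\Xi_{IJ}+\tfrac12h_{IJ}(\partial_rh^{KL})\,\Xi_{KL}=\frac1r\,\mathrm{TF}\Big[\tfrac12\partial_r\big(r^2F\partial_rh_{IJ}\big)-S_{IJ}\Big],
\end{equation}
where TF is the symmetric part that is trace-free with respect to $h$, and
\begin{align}
S_{IJ}={}&-2e^\beta\nabla_I\nabla_Je^\beta+h_{KI}\nabla_J\partial_r(r^2C^K)-\tfrac12r^4e^{-2\beta}h_{IK}h_{JL}\partial_rC^K\partial_rC^L\notag\\
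&+\tfrac12r^2\partial_rh_{IJ}\nabla_KC^K+r^2C^K\nabla_K\partial_rh_{IJ}-r^2\partial_rh_{IK}\,h_{JL}\big(\nabla^KC^L-\nabla^LC^K\big).
\end{align}
Since $\partial_rh^{KL}=O(r^{-2})$, equation \eqref{E4} is a linear recursion for the coefficients of $\Xi$, and its left-hand side has no angular derivatives. The homogeneous solution that tends to $N$ gives the $B_w$. The particular solution that tends to zero gives the $A_w$, and its source has at most two derivatives in each term. The weights follow from the scaling symmetry. This proves (a) and (b).

The mass aspect enters the square bracket in \eqref{E4} only as $-M\partial_r(r\partial_rh_{IJ})$. The terms of the form $MH_{w-2}$ at order $r^{-w}$ therefore give
\begin{equation}
(1-w)\,\partial_uH_w=-(w-2)^2MH_{w-2}+\ldots,
\end{equation}
which proves (c) and agrees with Ref.~\cite{Mac}.

In the linearised theory, \eqref{E2} gives
\begin{equation}
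C^I=\frac{C_1^I}{r^3}+\sum_{w\neq2}\frac{w}{(w+1)(w-2)}\,\frac{D_JH_w^{IJ}}{r^{w+1}},
\end{equation}
and \eqref{E4} becomes
\begin{equation}
r\,\partial_r(r\,\partial_uH_{IJ})=\tfrac12\partial_r(r^2\partial_rH_{IJ})-\partial_r\big(r^2D_{\langle I}\omega_{J\rangle K}C^K\big).
\end{equation}
Using $D_{\langle I}D^KH_{J\rangle K}=\frac12(\Box-2)H_{IJ}$, we obtain $\partial_uH_3=-\frac12D_{\langle I}C_{1J\rangle}$ and
\begin{equation}
\partial_uH_w=-\frac{w-2}{2w(w-3)}\big(\Box+w^2-3w-2\big)H_{w-1},\qquad w\geq4,
\end{equation}
as in Refs.~\cite{GN,Geiller}. On rank-two harmonics $\Box=4-\ell(\ell+1)$, which gives (d).

\section{A regular zero of $\Phi$}\label{app:zero}

Here we prove \eqref{regzero}. We use the conical form of B\'ar\'any's colourful Carath\'eodory theorem \cite{Barany}: if a vector in $\mathbb R^d$ lies in the convex cone generated by each of $d$ sets, then it lies in the convex cone generated by $d$ vectors, one from each set.

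For an open interval $U\subset(0,1)$, let $\mathcal V_U$ be the space of loops whose potentials are supported in $U$. By locality in time, $q$ has no cross terms between loops belonging to disjoint intervals.

Let $\eta$ be a non-zero linear form on $\cF'$. By \eqref{loc}, there is a $\gamma\in\mathcal V_U$ with $\eta q(\gamma)\neq0$. The average of $\eta q$ over all rotations of $\gamma$ is zero, because $\cF$ has no $\ell=0$ part. Hence $\eta q$ takes a negative value on $\mathcal V_U$. Applying this to disjoint subintervals, we see that $\eta q$ is negative definite on subspaces of $\mathcal V_U$ of arbitrarily large dimension.

The kernel of $d\Phi(\gamma_0)$ has finite codimension, so it meets such a subspace non-trivially. It follows that the set
\begin{equation}
\mathcal S_U=\{q(\gamma):\ \gamma\in\mathcal V_U,\ d\Phi(\gamma_0)\gamma=0\}
\end{equation}
lies in no closed half-space of $\cF'$ bounded by a hyperplane through the origin. The convex cone that it generates is therefore all of $\cF'$.

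Let $e_1,\ldots,e_d$ be a basis of $\cF'$, and take $2d^2$ disjoint intervals. Apply B\'ar\'any's theorem to each of the $2d$ vectors $\pm e_i$, using $d$ of the sets $\mathcal S_U$ for each. We obtain loops $\tilde\gamma_j$ in the kernel of $d\Phi(\gamma_0)$, with disjoint supports, such that the $q(\tilde\gamma_j)$ generate $\cF'$ as a convex cone. In particular $-\sum_jq(\tilde\gamma_j)$ is a non-negative combination of them. So zero, and hence every vector in $\cF'$, is a strictly positive combination.

Now
\begin{equation}
\Phi\Big(\gamma_0+\sum_jx_j\tilde\gamma_j\Big)=\Phi(\gamma_0)+\sum_jx_j^2\,q(\tilde\gamma_j),
\end{equation}
and $\Phi(\gamma_0)\in\cF'$. We can thus make this vanish with every $x_j\neq0$, and we call the resulting loop $\hat\gamma$. The derivatives $2x_jq(\tilde\gamma_j)$ span $\cF'$. Modulo $\cF'$, the derivative $d\Phi(\hat\gamma)$ equals $p_0+\kappa p_1$, which is onto. This establishes \eqref{regzero}.

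\section{Regularity on the sphere}\label{app:smooth}

Let $k\geq2n$, so that all the Sobolev spaces below are algebras. Suppose that $\mu$, $C$ and $N$ lie in $W^k$ and that $Z\in\cZ_k$. Then $M\in W^{k-2}$, while $LZ$ and $L_CC$ lie in $\cZ_k$. The other terms of \eqref{uZ} are two derivatives smoother:
\begin{equation}\label{gain}
L_\mu\mu+\cR(X,N)\in\cZ_{k+2}.
\end{equation}
For the $Z_2$ component this holds because $D^I\mu$ and $b^I(N,C)$ lie in $W^{k-1}$. For $w\geq3$, property (a) shows that a factor of weight $j$ in $A_w$, together with the derivatives acting on it, lies in $W^{k-2j}$. In a non-linear term every factor has $j\leq w-2$, so the term lies in $W^{k-2w+4}$. By property (b), $B_w$ contains only $N$ and undifferentiated $H_j$ with $j\leq w-1$, which lie in the same space. This proves \eqref{gain}.

Successive integration of the triangular system now shows that $\Delta\in\cZ_k$ is a continuous polynomial in $\epsilon$, $a$, $x$ and $\sqrt{\rho_3}\in W^k$. Since $\rho_3$ is strictly positive at $\epsilon=0$, the map $(\epsilon,a,x)\mapsto\Delta$ is smooth near the origin.

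Finally, suppose that $\Delta=0$ for some small $\epsilon>0$ and some $a\in\cZ_k^+$. Integrate \eqref{uZ} over the whole interval by Duhamel's formula, treating $L_CC+L_\mu\mu+\cR$ as a source. The initial and required data are smooth, and by \eqref{gain} the last two source terms contribute an element of $\cZ_{k+2}$.

The shear is smooth apart from two terms. One is the oscillating part of the third burst. Its time dependence is a sum of $(n-1)$th derivatives of compactly supported functions, whereas the propagator is a polynomial in time of degree at most $n-2$. It therefore contributes nothing. The other is $\epsilon\,\Gamma a$, which contributes $\epsilon\,e^{\epsilon^3L}a$ by \eqref{rightinv}.

Hence $\Delta=0$ implies that $e^{\epsilon^3L}a\in\cZ_{k+2}$. The operator $L$ is bounded and nilpotent on $\cZ_{k+2}$, so $a\in\cZ_{k+2}$. Repeating the argument shows that $a$ is smooth.

\end{document}
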